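\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\op}{\mathrm{op}}
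\newcommand{\Cat}{\widehat{\mathcal{C}\mathrm{at}}{}_\infty}
\newcommand{\PrL}{\mathcal{P}\mathrm{r}^{\mathrm L}}
\newcommand{\PrR}{\mathcal{P}\mathrm{r}^{\mathrm R}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Contr}{Contr}
\DeclareMathOperator*{\colim}{colim}

\title{Wide pushouts and parametrized objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all sheaves of $\infty$-categories on an $\infty$-topos $\cX$ whose Grothendieck construction is an $\infty$-topos, answering a question of Hoyois. They are the objectwise accessible sheaves with wide pushouts satisfying descent, and they correspond bijectively to the locally contractible $\infty$-topoi over $\cX$.
\end{abstract}

\maketitle

Fix an $\infty$-topos $\cX$. By a \emph{sheaf} we mean a functor $\cC\colon\cX^\op\to\Cat$ that preserves small limits. Its Grothendieck construction is a cartesian fibration
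\[
p\colon\int_\cX\cC\to\cX,
\]
in which a morphism $(V,e)\to(U,c)$ consists of a map $f\colon V\to U$ in $\cX$ and a map $e\to f^*c$ in $\cC(V)$. We also write $c|_V$ for $f^*c$. Hoyois posed the following problem \cite[Question 1]{Hoyois}.

\begin{question}\label{q:main}
For which sheaves $\cC$ is $\int_\cX\cC$ an $\infty$-topos?
\end{question}

Over the $\infty$-topos $\cS$ of spaces, a sheaf has the form $U\mapsto\Fun(U,\cC)$ for an $\infty$-category $\cC$, and we write $\Fam(\cC)$ for its Grothendieck construction. Biedermann and Rezk observed that $\Fam(\Sp)$ is an $\infty$-topos. A presentable $\cC$ with this property is called an \emph{$\infty$-locus}, following Joyal, and Hoyois proved Joyal's conjecture that all presentable stable $\infty$-categories are $\infty$-loci.

His results are phrased in terms of descent. A colimit $y=\colim_{k\in K}y_k$ in an $\infty$-category $\cY$ with pullbacks is \emph{van Kampen} if $\cY_{/y}\to\lim_k\cY_{/y_k}$ is an equivalence. If $\cY$ has $K$-indexed colimits, this is equivalent to the \emph{cube condition}: given a map of cocones $\bar z\to\bar y$ whose restriction to $K$ is equifibered (its naturality squares are pullbacks), $\bar z$ is a colimit iff $\bar z\to\bar y$ is equifibered. Among presentable $\infty$-categories, the $\infty$-topoi are those in which every small colimit has this property \cite[Theorem 6.1.3.9]{HTT}. According to \cite[Theorem 2]{Hoyois}, the following four conditions imply that $\int_\cX\cC$ is an $\infty$-topos, that each $\cC(U)$ is presentable, and that each $f^*$ preserves limits and colimits.
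\begin{enumerate}
\item[(H1)] Each $\cC(U)$ is accessible and has van Kampen pushouts, and each $f^*$ preserves pushouts.
\item[(H2)] Each $f^*$ has a left adjoint $f_!$.
\item[(H3)] For $f\colon V\to U$ and $e\in\cC(V)$, the functor $\cC(U)_{/f_!e}\to\cC(U)_{/0}\times_{\cC(V)_{/0}}\cC(V)_{/e}$ is an equivalence, where $0$ stands for initial objects.
\item[(H4)] For $f\colon V\to U$ and $g\colon U'\to U$, with base changes $f'\colon V'\to U'$ and $g'\colon V'\to V$, the transformation $\beta\colon f'_!g'^*\to g^*f_!$ is invertible.
\end{enumerate}
The necessity of (H2) was left open, even for sheaves having initial and final objects that are stable under restriction \cite[Remark 3]{Hoyois}.

Theorem~\ref{thm:main} below answers Question~\ref{q:main} with no assumption on $\cC$. The conditions (H1)--(H4) turn out to single out those solutions that have initial objects stable under restriction (Corollary~\ref{cor:presentable}). In general the $\infty$-categories $\cC(U)$ have neither initial objects nor pullbacks, and (H4) can fail even when they are presentable (Examples \ref{ex:diagrams} and~\ref{ex:factorizations}). Over $\cS$, we obtain a characterization of all $\infty$-categories $\cC$ such that $\Fam(\cC)$ is an $\infty$-topos (Corollary~\ref{cor:families}).

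The first step is to replace both the pushouts in $\cC(U)$ and the functors $f_!$ by a single operation.

\begin{definition}\label{def:wide}
Let $f\colon V\to U$ be a map in $\cX$, let $c\in\cC(U)$, and let $f^*c\to e$ be a map in $\cC(V)$. A \emph{wide pushout} of these data is an object $d\in\cC(U)_{c/}$ with a map $e\to f^*d$ under $f^*c$ that is initial among such. We write $d=f_!^ce$ and call
\begin{equation}\label{eqn:wide}\tag{$*$}
\begin{tikzcd}
(V,f^*c)\ar[r]\ar[d] & (V,e)\ar[d]\\
(U,c)\ar[r] & (U,d)
\end{tikzcd}
\end{equation}
a \emph{wide pushout square}. The sheaf $\cC$ \emph{admits wide pushouts} if they always exist and are preserved by base change along every map $U'\to U$. Equivalently, the functors $f^*\colon\cC(U)_{c/}\to\cC(V)_{f^*c/}$ have left adjoints $f_!^c$ satisfying the Beck--Chevalley condition.

Let $\cW_\cX$ be the $\infty$-category of sheaves $\cC$ that admit wide pushouts and such that every $\cC(U)$ is accessible. Its morphisms are the maps of sheaves that preserve wide pushouts.
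\end{definition}

For $x=(U,c)$, the \emph{slice} $\cC_{/x}$ is the presheaf on $\cX$ whose value on $T$ is the $\infty$-category of triples consisting of a map $t\colon T\to U$, an object $a\in\cC(T)$, and a map $a\to t^*c$. It depends covariantly on $x$, by composition, and it belongs to $\cW_\cX$ if $\cC$ does (Lemma~\ref{lem:slices}). This lets us formulate descent without pullbacks.

A geometric morphism $\pi\colon\cY\to\cX$ is \emph{locally contractible} if $\pi^*$ has a left adjoint $\pi_!$ satisfying the projection formula
\[
\pi_!(y\times_{\pi^*U}\pi^*V)\simeq\pi_!(y)\times_UV
\]
for all $V\to U$ and $y\to\pi^*U$; see \cite[\S3.3.1]{MW} and \cite[\S3]{Volpe}. In that case, let $\Contr(\pi)(U)\subset\cY_{/\pi^*U}$ be the full subcategory of those $y\to\pi^*U$ whose adjoint $\pi_!y\to U$ is invertible. By the projection formula, this condition is stable under base change and local on $U$. Hence $\Contr(\pi)$ is a subsheaf of the sheaf $U\mapsto\cY_{/\pi^*U}$.

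\begin{theorem}\label{thm:main}
For a sheaf $\cC$ on an $\infty$-topos $\cX$, the following are equivalent:
\begin{enumerate}
\item $\int_\cX\cC$ is an $\infty$-topos.
\item $\cC\in\cW_\cX$, and the functor $x\mapsto\cC_{/x}$ sends wide pushout squares to pushout squares in $\cW_\cX$.
\item $\cC\simeq\Contr(\pi)$ for a locally contractible geometric morphism $\pi\colon\cY\to\cX$.
\end{enumerate}
The morphism $\pi$ is determined by $\cC$: we have $\cY\simeq\int_\cX\cC$ and $\pi_!\simeq p$. If every $\cC(U)$ has pullbacks, these conditions are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\cC\in\cW_\cX$, and for every wide pushout square \eqref{eqn:wide}, restriction and pullback induce an equivalence
\[
\cC(U)_{/d}\simeq\cC(U)_{/c}\times_{\cC(V)_{/f^*c}}\cC(V)_{/e}.
\]
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is the formal part of the theorem. Its $1$-categorical antecedents are the description of locally connected topoi by their connected objects \cite{BP} and the theory of semi-left-exact reflections \cite{CHK}. For the rest, the difficulty is that $p$ need not be a cocartesian fibration. This rules out the formula for pushouts used in \cite{Hoyois}, as well as the presentability criterion \cite[Theorem 1.3]{GHN}. We build pushouts instead by making the two legs of a span cartesian in turn, infinitely often. A similar alternation appears in W\"arn's zigzag construction \cite{Warn}. The passage to fibers in (4) follows the argument of \cite{Hoyois}.

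We prepare the proof with five lemmas. Throughout, $\cC$ is a sheaf and $\cE=\int_\cX\cC$. A morphism of $\cE$ is \emph{vertical} if $p$ inverts it, and \emph{cartesian} if it is $p$-cartesian.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Every small diagram of cartesian morphisms in $\cE$ has a colimit. A cocone on it is a colimit iff its legs are cartesian and its image in $\cX$ is a colimit.
\item The functor $\cC(U)\to\cE$ preserves weakly contractible colimits.
\item Consider a square of the shape \eqref{eqn:wide} whose left side is cartesian and whose top and bottom sides are vertical morphisms. It is a pushout in $\cE$ iff it is a wide pushout square.
\item Pullbacks of cartesian morphisms along arbitrary morphisms exist, are cartesian, and are preserved by $p$.
\end{enumerate}
\end{lemma}

We call the colimits in (1) \emph{cartesian colimits}. They include all coproducts.

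\begin{proof}
Consider a cocone $(U_k,c_k)\to(U,c)$ whose image in $\cX$ is a colimit. Map it into an object $(T,t)$ and take fibers over the points of $\Map(U,T)$. We find that it is a colimit iff
\[
\Map_{\cC(U)}(c,a)\to\lim_k\Map_{\cC(U_k)}(c_k,a|_{U_k})
\]
is an equivalence for all $a\in\cC(U)$. This gives (2) and (3). It also shows that the cocone is a colimit if its legs are cartesian, because $\cC(U)\to\lim_k\cC(U_k)$ is fully faithful. This functor is essentially surjective as well, so every diagram of cartesian morphisms has such a cocone \cite[Corollary 3.3.3.2]{HTT}. This proves (1).

For (4), let $x'\to x$ be cartesian and let $y\to x$ be any map. The cartesian lift $y'\to y$ of $py\times_{px}px'\to py$ has the universal property of the pullback.
\end{proof}

Call a functor $\Phi\colon\cE\to\cZ$ \emph{admissible} if it preserves cartesian colimits and sends wide pushout squares to pushouts. Here $\cZ$ is any $\infty$-category, of any size.

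\begin{lemma}\label{lem:colimits}
Suppose that $\cC$ admits wide pushouts.
\begin{enumerate}
\item Each $\cC(U)_{c/}$ has small colimits. Each $\cC(U)$ has pushouts and filtered colimits, and the functors $f^*$ preserve them.
\item $\cE$ has small colimits, and a functor out of $\cE$ preserves them iff it is admissible. In particular, $p$ preserves them.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, every colimit-preserving functor is admissible, including $\mathrm{id}_\cE$. Conversely, let $\Phi\colon\cE\to\cZ$ be admissible. We may assume that $\cZ$ is cocomplete, by composing with the opposite of the Yoneda embedding of $\cZ^\op$ (in a large enough universe), which preserves and reflects colimits.

\emph{Step 1: colimits in the fibers.} Wide pushouts along a fold map $\coprod_IU\to U$ are $I$-indexed coproducts in $\cC(U)_{c/}$. These coproducts therefore exist and are preserved by restriction. As $\Phi$ preserves coproducts and wide pushout squares, the functor $\cC(U)_{c/}\to\cZ_{\Phi(U,c)/}$ preserves them too. Taking $I$ with two elements and varying $c$, we see that $\cC(U)$ has pushouts, preserved by restriction and by $\Phi$. By \cite[Propositions 4.4.2.6 and 4.4.2.7]{HTT}, $\cC(U)_{c/}$ has all small colimits, and they are preserved by the induced functors on coslices.

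In other words, $\cC(U)$ has colimits of shape $K^\triangleleft$ for every small $K$, preserved by restriction and by $\Phi$. The same then holds for filtered colimits, since a filtered $\infty$-category receives a cofinal functor from a directed poset \cite[\S5.3.1]{HTT}, which we can take to have a least element. This proves (1).

\emph{Step 2: pushing out a vertical morphism.} Consider a span $(U,c)\leftarrow(V,a)\to(V,a')$ whose left leg lies over $f$ and whose right leg is vertical. Let $e=f^*c\amalg_aa'$ in $\cC(V)$. Pasting this pushout square with \eqref{eqn:wide}, we complete the span to a square whose side $(U,c)\to(U,f_!^ce)$ is vertical. By Step~1, $\Phi$ sends this square to a pushout.

\emph{Step 3: arbitrary pushouts.} Let $s_0$ be a span in $\cE$ over $U\xleftarrow{f}W\xrightarrow{g}V$. We define spans
\[
s_n=\bigl((U,c_n)\leftarrow(W,e_n)\to(V,d_n)\bigr)
\]
over the same span of $\cX$, and maps $s_n\to s_{n+1}$ with vertical components. If $n$ is even, factor the left leg as $(W,e_n)\to(W,f^*c_n)\to(U,c_n)$. Put $c_{n+1}=c_n$ and $e_{n+1}=f^*c_n$, and obtain the new right leg by applying Step~2 to $(V,d_n)\leftarrow(W,e_n)\to(W,f^*c_n)$. If $n$ is odd, do the same with the two legs exchanged. By pasting of pushouts, each map $\colim\Phi s_n\to\colim\Phi s_{n+1}$ is an equivalence.

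By Step~1 and Lemma~\ref{lem:basic}(2), the objectwise colimit $s_\infty=\colim_ns_n$ exists, is computed in the fibers, and is preserved by $\Phi$. Hence $\colim\Phi s_0\simeq\colim\Phi s_\infty$. The left leg of $s_\infty$ is given by the composite
\[
\colim_ne_n\to\colim_nf^*c_n\to f^*\colim_nc_n.
\]
The first map is invertible because $e_n\to f^*c_n$ is invertible for odd $n$, and the second is invertible by (1). So the left leg of $s_\infty$ is cartesian, and by symmetry so is the right leg. Thus $s_\infty$ has a cartesian colimit $z$, and $\Phi$ sends the resulting cocone $s_0\to z$ to a colimit.

This cocone does not depend on $\Phi$. Taking $\Phi=\mathrm{id}_\cE$ shows that it is a pushout in $\cE$. So $\cE$ has pushouts and coproducts, and admissible functors preserve both, which proves (2).
\end{proof}

\begin{lemma}\label{lem:presentable}
If $\cC\in\cW_\cX$, then $\cE$ is presentable. If $U\in\cX$ and $c\in\cC(U)$ are $\kappa$-compact, so is $(U,c)$.
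\end{lemma}

\begin{proof}
Let $h=\Map((U,c),-)$, with $U$ and $c$ $\kappa$-compact. The space $h(V,d)$ lies over $\Map(U,V)$, with fiber $\Map(c,f^*d)$ over $f$. By Lemma~\ref{lem:colimits}(1), $h$ preserves $\kappa$-filtered colimits in each fiber $\cC(V)$. It also preserves $\kappa$-filtered cartesian colimits $y=\colim_iy_i$, because
\[
h(y_i)\simeq h(y)\times_{\Map(U,py)}\Map(U,py_i)
\]
and $U$ is $\kappa$-compact.

Now let $i\mapsto x_i=(V_i,d_i)$ be any diagram indexed by a $\kappa$-directed poset $I$, and let $J\subset I\times I$ be the poset of pairs $i\leq j$. The functorial factorization of $x_i\to x_j$ into a vertical morphism followed by a cartesian one defines a diagram $(i,j)\mapsto x_{ij}=(V_i,d_j|_{V_i})$ on $J$. It restricts to $x$ along the diagonal $I\to J$, which is a right adjoint and hence cofinal. Since $I$ is directed, $\{(i,j):j\geq i\}$ is cofinal in $\{(i',j)\in J:i'\leq i\}$. So the left Kan extension along the first projection $J\to I$ is
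\[
i\mapsto y_i=\colim_{j\geq i}x_{ij}.
\]
This is a $\kappa$-filtered colimit in the fiber $\cC(V_i)$. The transition maps $y_i\to y_{i'}$ are cartesian, as restriction preserves filtered colimits. The first paragraph now gives
\[
h(\colim_ix_i)\simeq h(\colim_iy_i)\simeq\colim_i\colim_{j\geq i}h(x_{ij})\simeq\colim_ih(x_i),
\]
so $(U,c)$ is $\kappa$-compact.

Choose a small set of objects $U$ generating $\cX$ under colimits, and for each of them a small set of objects $c$ generating $\cC(U)$ under filtered colimits. By Lemma~\ref{lem:basic}(1) and (2), these pairs $(U,c)$ generate $\cE$ under colimits. They are all $\kappa$-compact for large $\kappa$. As $\cE$ is locally small and cocomplete, it is presentable.
\end{proof}

By Lemmas \ref{lem:basic} and \ref{lem:colimits}, a morphism $\cC\to\cD$ in $\cW_\cX$ is the same thing as a functor $\int_\cX\cC\to\int_\cX\cD$ over $\cX$ that preserves colimits and cartesian morphisms. In particular, we have a functor $\int_\cX\colon\cW_\cX\to\PrL$.

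\begin{lemma}\label{lem:slices}
Let $\cC\in\cW_\cX$.
\begin{enumerate}
\item Cartesian colimits in $\cE$ are van Kampen.
\item The slices define a functor $\cE\to\cW_\cX$, $x\mapsto\cC_{/x}$.
\item A small colimit in $\cE$ is van Kampen iff this functor preserves it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We check the cube condition. Let $\bar x$ be a cartesian colimit and $\bar z\to\bar x$ a map of cocones whose restriction $z\to x$ is equifibered. By Lemma~\ref{lem:basic}(4), $z$ is a diagram of cartesian morphisms and $pz\to px$ is equifibered. The cocone $\bar z$ is a colimit iff its legs are cartesian and $p\bar z$ is a colimit. The map $\bar z\to\bar x$ is equifibered iff the legs of $\bar z$ are cartesian and $p\bar z\to p\bar x$ is equifibered. These conditions agree because $\cX$ is an $\infty$-topos.

(2) By definition, $\int_\cX\cC_{/x}\simeq\cE_{/x}$. If $T=\colim_kT_k$, then $\cC_{/x}(T)\to\lim_k\cC_{/x}(T_k)$ is a map of right fibrations over $\cC(T)\simeq\lim_k\cC(T_k)$. Its fiber over $a$ is $\Map((T,a),x)\to\lim_k\Map((T_k,a|_{T_k}),x)$, which is invertible by Lemma~\ref{lem:basic}(1). So $\cC_{/x}$ is a sheaf. Its values are the fibers of the morphism $\cE_{/x}\to\cX$ of $\PrL$, and are therefore accessible \cite[Proposition 5.4.6.6]{HTT}. Since $\cE_{/x}\to\cE$ creates pushouts, Lemma~\ref{lem:basic}(3) shows that wide pushouts in $\cC_{/x}$ exist and are computed in $\cC$. They are thus preserved by base change and by the maps $\cC_{/x}\to\cC_{/x'}$.

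(3) A colimit $x=\colim_kx_k$ is van Kampen iff $\cE_{/x}$ is the colimit in $\PrL$ of the $\cE_{/x_k}$ along the composition functors \cite[Corollary 5.5.3.4 and Theorem 5.5.3.18]{HTT}. For the ``if'' direction, it is therefore enough to construct a right adjoint $R$ to $\int_\cX\colon\cW_\cX\to\PrL$.

For presentable $\cZ$, let $R\cZ(U)=\Fun^{\mathrm L}(\cX_{/U},\cZ)$, with $f^*$ given by precomposition with the forgetful functor $\cX_{/V}\to\cX_{/U}$. This is a sheaf by descent in $\cX$, and its values are presentable. The functor $f^*$ has a left adjoint, given by $(f_!e)(T)=e(T\times_UV)$. So wide pushouts exist in $R\cZ$, and
\begin{equation}\label{eqn:cosheaf}\tag{$**$}
(f_!^ce)(T)=c(T)\amalg_{c(T\times_UV)}e(T\times_UV).
\end{equation}
This formula commutes with base change, so $R\cZ\in\cW_\cX$.

On presheaves of large $\infty$-categories, $\int_\cX$ is a lax colimit \cite[Theorem 1.1]{GHN}, and so it has a right adjoint as a functor to $\Cat$. It sends $K\times\Map(-,U)$ to $K\times\cX_{/U}$, so the right adjoint sends $\cZ$ to the presheaf $U\mapsto\Fun(\cX_{/U},\cZ)$. Explicitly, a functor $\Phi\colon\int_\cX\cD\to\cZ$ corresponds to the transformation
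\[
\cD(U)\to\Fun(\cX_{/U},\cZ),\qquad d\mapsto\bigl(T\mapsto\Phi(T,d|_T)\bigr).
\]
Let $\cD\in\cW_\cX$. This transformation lands in $R\cZ$ iff $\Phi$ preserves cartesian colimits. In that case, by \eqref{eqn:cosheaf}, it preserves wide pushouts iff $\Phi$ sends wide pushout squares to pushouts. Lemma~\ref{lem:colimits} now gives $\Map_{\cW_\cX}(\cD,R\cZ)\simeq\Map_{\PrL}(\int_\cX\cD,\cZ)$, naturally in $\cD$.

Conversely, suppose that $x=\colim_kx_k$ is van Kampen. Then $\cE_{/x}$ is the colimit of the $\cE_{/x_k}$ in $(\PrL)_{/\cX}$. In view of the description of the morphisms of $\cW_\cX$, it remains to prove the following. Let $\cD\in\cW_\cX$, and let $\Phi\colon\cE_{/x}\to\int_\cX\cD$ be a colimit-preserving functor over $\cX$ whose restriction to each $\cE_{/x_k}$ preserves cartesian morphisms; then $\Phi$ preserves cartesian morphisms.

Let $y'\to y$ be a cartesian morphism of $\cE_{/x}$, lying over $U'\to U$. Put $y_k=y\times_xx_k$ and $y'_k=y'\times_xx_k$, so that $y=\colim_ky_k$ and $y'=\colim_ky'_k$. By Lemma~\ref{lem:basic}(4), $y'_k\to y_k$ is a cartesian lift of $py_k\times_UU'\to py_k$. By assumption, so is $\Phi y'_k\to\Phi y_k$. Hence $\Phi y_k'\simeq\rho(\Phi y_k)$ over $\Phi y_k$, naturally in $k$, where
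\[
\rho\colon\int_{\cX_{/U}}\cD\to\int_\cX\cD,\qquad(T,d)\mapsto(T\times_UU',d|_{T\times_UU'}).
\]
The functor $\rho$ is admissible, because colimits in $\cX$ and wide pushouts in $\cD$ are stable under base change. By Lemma~\ref{lem:colimits}, applied over $\cX_{/U}$, it preserves colimits. Passing to the colimit over $k$ identifies $\Phi y'\to\Phi y$ with the cartesian morphism $\rho(\Phi y)\to\Phi y$.
\end{proof}

\begin{lemma}\label{lem:limits}
Suppose that $\cC$ admits wide pushouts, and let $K$ be a small $\infty$-category. Then all the $\cC(U)$ have $K$-indexed limits iff $\cE$ has $K$-indexed limits and $p$ preserves them. In that case, the functors $f^*$ preserve $K$-indexed limits.
\end{lemma}

\begin{proof}
Suppose that the $\cC(U)$ have $K$-indexed limits, and let $f\colon V\to U$. A $K$-indexed limit cone in $\cC(U)$ with vertex $c$ lifts to a limit cone in $\cC(U)_{c/}$. It is preserved by the right adjoint $\cC(U)_{c/}\to\cC(V)_{f^*c/}$, and then by the forgetful functor to $\cC(V)$, since $\cC(V)$ has $K$-indexed limits. So $f^*$ preserves these limits. It follows that a diagram $(U_k,c_k)$ in $\cE$ has limit $(U,\lim_kc_k|_U)$, where $U=\lim_kU_k$.

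Conversely, if a diagram in $\cC(U)$ has limit $(U^K,l)$ in $\cE$, then the restriction of $l$ along the diagonal $U\to U^K$ is its limit in $\cC(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(3)\Rightarrow(1)$. The Grothendieck construction of $U\mapsto\cY_{/\pi^*U}$ is the $\infty$-category of triples $(y,U,y\to\pi^*U)$, or by adjunction of triples $(y,U,\pi_!y\to U)$. The full subcategory $\int_\cX\Contr(\pi)$ consists of the triples in which the latter map is invertible. It is thus equivalent to $\cY$, with $p$ corresponding to $\pi_!$. This also shows that $\cC$ determines $\pi$.

$(1)\Rightarrow(3)$. Let $(T,t)$ be the final object of $\cE$, and put $\pi^*U=(U\times T,t|_{U\times T})$. The map $\pi^*U\to(T,t)$ is cartesian, so
\[
\Map(y,\pi^*U)\simeq\Map(y,(T,t))\times_{\Map(py,T)}\Map(py,U\times T)\simeq\Map(py,U).
\]
Thus $\pi^*$ is right adjoint to $p$. It preserves colimits by Lemma~\ref{lem:basic}(1), so it defines a geometric morphism $\pi\colon\cE\to\cX$ with $\pi_!=p$. For $V\to U$, the map $\pi^*V\to\pi^*U$ is a cartesian lift of $V\times T\to U\times T$, and Lemma~\ref{lem:basic}(4) yields the projection formula. By the previous paragraph, $\Contr(\pi)$ classifies $p$, so $\Contr(\pi)\simeq\cC$.

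$(1)\Rightarrow(2)$. We have just seen that $p$ preserves colimits. Its fibers $\cC(U)$ are therefore accessible \cite[Proposition 5.4.6.6]{HTT}. For the same reason, the pushout of $(U,c)\leftarrow(V,f^*c)\to(V,e)$ has the form $(U,d)$, and $d$ is a wide pushout by Lemma~\ref{lem:basic}(3). By Lemma~\ref{lem:basic}(4), the base change of \eqref{eqn:wide} along $U'\to U$ is its pullback along $(U',d|_{U'})\to(U,d)$. This is again a pushout, since $\cE$ is an $\infty$-topos. So $\cC\in\cW_\cX$, and (2) follows from Lemma~\ref{lem:slices}(3).

$(2)\Rightarrow(1)$. By Lemma~\ref{lem:presentable}, $\cE$ is presentable. By Lemma~\ref{lem:slices}, cartesian colimits and wide pushout squares are van Kampen. This means that the functor
\[
\Theta\colon\cE\to\Cat^\op,\qquad x\mapsto\cE_{/x},
\]
is admissible. By Lemma~\ref{lem:colimits}, it preserves all small colimits, so $\cE$ is an $\infty$-topos.

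$(2)\Leftrightarrow(4)$. Let $\cC\in\cW_\cX$, and suppose that every $\cC(U)$ has pullbacks. By Lemma~\ref{lem:limits}, $p$ and the functors $f^*$ preserve pullbacks. For $x=(U,c)$, the functor $\cE_{/x}\to\cX_{/U}$ is a cartesian fibration with fiber $\cC(T)_{/c|_T}$ over $T$. The pullback functors between slices of $\cE$ cover those between slices of $\cX$, and they preserve cartesian morphisms by Lemma~\ref{lem:basic}(4). For a wide pushout square \eqref{eqn:wide}, the functor
\[
\cE_{/(U,d)}\to\cE_{/(U,c)}\times_{\cE_{/(V,f^*c)}}\cE_{/(V,e)}
\]
is therefore a map of cartesian fibrations over $\cX_{/U}\simeq\cX_{/U}\times_{\cX_{/V}}\cX_{/V}$. Its fiber over $T\to U$ is the functor in (4) for the base change of \eqref{eqn:wide} to $T$, which is again a wide pushout square. So (4) holds iff all wide pushout squares are van Kampen in $\cE$. By Lemma~\ref{lem:slices}(3), this is condition (2).
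\end{proof}

\begin{remark}\label{rmk:psi}
Suppose that $\cC\in\cW_\cX$ and that every $\cC(U)$ has pullbacks. The fiber of $\cE_{/x}\to\cX_{/px}$ over the final object defines a functor
\[
\Psi\colon\cE\to\Cat^\op,\qquad(U,c)\mapsto\cC(U)_{/c},
\]
and condition (4) says that $\Psi$ sends wide pushout squares to pushouts. If it holds, then $\Psi$ preserves all small colimits, because $x\mapsto\cE_{/x}$ and $x\mapsto\cX_{/px}$ do.
\end{remark}

We can now say exactly how far (H1)--(H4) are from being necessary.

\begin{corollary}\label{cor:presentable}
Let $\cC$ be a sheaf on $\cX$.
\begin{enumerate}
\item Suppose that $\int_\cX\cC$ is an $\infty$-topos. Then \textup{(H2)} holds iff every $\cC(U)$ has an initial object, iff $\cC$ takes values in $\PrR$.
\item Suppose that $\cC$ takes values in $\PrR$. Then $\int_\cX\cC$ is an $\infty$-topos iff \textup{(H1)} and \textup{(H3)} hold and all naturality squares of the transformations $\beta$ in \textup{(H4)} are pushouts.
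\item Conditions \textup{(H1)--(H4)} hold iff $\int_\cX\cC$ is an $\infty$-topos and the $\cC(U)$ have initial objects that are preserved by restriction.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If every $\cC(U)$ has an initial object $0$, then $\cC(U)\simeq\cC(U)_{0/}$ is presentable by Lemma~\ref{lem:colimits}. The functors $f^*$ preserve filtered colimits and small limits by Lemmas \ref{lem:colimits} and \ref{lem:limits}. So $\cC$ takes values in $\PrR$, which implies (H2). In turn, (H2) for $\emptyset\to U$ provides an initial object of $\cC(U)$.

(2) Given $f\colon V\to U$ and $e\to e'$ in $\cC(V)$, let $\sigma_f(e,e')$ be the square in $\cE$ with top side $(V,e)\to(V,e')$ and bottom side $(U,f_!e)\to(U,f_!e')$. Its other two sides are $p$-cocartesian, so it is a pushout.

Suppose that $\cE$ is an $\infty$-topos. Then (H1) and (H3) follow from Lemma~\ref{lem:colimits}(1) and from Remark~\ref{rmk:psi}, applied to the pushouts in $\cC(U)$ and to the squares $\sigma_f(0,e)$. The base change of $\sigma_f(e,e')$ along $g\colon U'\to U$ is a pushout by universality of colimits. It is the composite of the pushout $\sigma_{f'}(g'^*e,g'^*e')$ and the naturality square of $\beta$ at $e\to e'$. The latter is therefore a pushout in $\cE$, and hence in $\cC(U')$.

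Conversely, suppose that the stated conditions hold. Wide pushouts exist and are given by $f_!^ce=c\amalg_{f_!f^*c}f_!e$. They commute with base change, because $g^*$ preserves pushouts and the naturality square of $\beta$ at $f^*c\to e$ is a pushout. So $\cC\in\cW_\cX$. By (H3), $\Psi$ preserves the pushouts $\sigma_f(0,e)$, and hence by cancellation all the pushouts $\sigma_f(e,e')$. The square \eqref{eqn:wide} is the composite of $\sigma_f(f^*c,e)$ and a pushout in $\cC(U)$, which $\Psi$ preserves by (H1). Thus condition (4) of Theorem~\ref{thm:main} holds.

(3) The ``only if'' direction is \cite[Theorem 2]{Hoyois}. For the converse, (1) and (2) give (H1)--(H3). The transformation $\beta$ is invertible at the initial object and its naturality squares are pushouts, so it is invertible.
\end{proof}

\begin{example}\label{ex:diagrams}
Let $A$ be a small $\infty$-category and let $\cC\subset\Fun(A,\cS)$ consist of the diagrams with contractible colimit. The geometric morphism $\Fun(A,\cS)\to\cS$ is locally contractible, so $\Fam(\cC)\simeq\Fun(A,\cS)$ is an $\infty$-topos. By Lemma~\ref{lem:limits}, $\cC$ has $K$-indexed limits iff these commute with $A$-indexed colimits in $\cS$. For $A=(\mathbb N,\leq)$, it has finite limits but not countable products. It then has no initial object, and (H2) fails, by Corollary~\ref{cor:presentable}(1). For $A=\Delta^\op$, it does not have pullbacks.
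\end{example}

\begin{example}\label{ex:factorizations}
Let $\cX=\Fun(\Delta^1,\cS)$ and $\cY=\Fun(\Delta^2,\cS)$, and put $\pi^*(A\to B)=(A\to B=B)$. The left adjoint $\pi_!$ composes the two maps. It preserves pullbacks and satisfies $\pi_!\pi^*\simeq\mathrm{id}$, so $\pi$ is locally contractible. The sheaf $\Contr(\pi)$ sends $A\to B$ to the presentable $\infty$-category of factorizations $A\to M\to B$, and restriction to $A'\to B'$ sends $M$ to $M\times_BB'$. This does not preserve the initial object $M=A$ in general. So (H4) is not necessary even for sheaves with values in $\PrR$.
\end{example}

\begin{example}\label{ex:stable}
Suppose that every $\cC(U)$ is stable. Then $\int_\cX\cC$ is an $\infty$-topos iff $\cC$ takes values in $\PrR$ and satisfies (H4). Necessity follows from Corollary~\ref{cor:presentable}(1) and (3), since right adjoints preserve zero objects. Conversely, these conditions make the functors $f^*$ exact, and they give $\cC\in\cW_\cX$ as in the proof above. Taking cofibers identifies the functor in Theorem~\ref{thm:main}(4) with
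\[
\cC(U)_{d/}\to\cC(U)_{c/}\times_{\cC(V)_{f^*c/}}\cC(V)_{e/},
\]
which is an equivalence by the universal property of $d$.
\end{example}

We turn to the case $\cX=\cS$. Let $\cA$ be the $\infty$-category of accessible $\infty$-categories with weakly contractible colimits, and of functors preserving these colimits. For presentable $\cC$, the equivalence of (1) and (5) below is contained in \cite[Corollary 5]{Hoyois}.

\begin{corollary}\label{cor:families}
For any $\infty$-category $\cC$, the following are equivalent:
\begin{enumerate}
\item $\Fam(\cC)$ is an $\infty$-topos.
\item There is a locally contractible $\pi\colon\cY\to\cS$ such that $\cC$ is equivalent to the full subcategory of those $y\in\cY$ with $\pi_!y\simeq *$.
\item $\cC\in\cA$, and the functor $\cC\to\cA$, $c\mapsto\cC_{/c}$, preserves weakly contractible colimits.
\item $\cC\in\cA$, and this functor preserves pushouts and filtered colimits.
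\end{enumerate}
If $\cC$ is $\aleph_0$-accessible, filtered colimits may be omitted from \textup{(4)}. If $\cC$ has pullbacks, the conditions are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item $\cC\in\cA$, and every weakly contractible colimit in $\cC$ is van Kampen.
\end{enumerate}
\end{corollary}

\begin{proof}
We first check that evaluation at the point identifies $\cW_\cS$ with $\cA$. If $\Fun(-,\cC)\in\cW_\cS$, then by Lemma~\ref{lem:colimits} the full subcategory $\cC=p^{-1}(*)$ of $\cE=\Fam(\cC)$ is closed under weakly contractible colimits, and morphisms of $\cW_\cS$ preserve them. Conversely, let $\cC\in\cA$. Each $\Fun(U,\cC)$ is accessible \cite[Proposition 5.4.4.3]{HTT}. If $f\colon V\to U$ has fibers $V_u$, the functor $f^*$ on coslices under $c$ is the limit over $u\in U$ of the diagonal functors $\cC_{c(u)/}\to\Fun(V_u,\cC_{c(u)/})$. So $f_!^ce$ exists, and its value at $u$ is the colimit of the diagram $V_u^\triangleleft\to\cC$ formed by the maps $c(u)\to e(v)$. This formula commutes with base change and with morphisms of $\cA$.

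Theorem~\ref{thm:main} gives $(1)\Leftrightarrow(2)$. By Lemma~\ref{lem:slices}(3), the functor $c\mapsto\cC_{/c}$ preserves a weakly contractible colimit iff this colimit is van Kampen in $\cE$, that is, iff $\Theta$ preserves it. Hence $(1)\Rightarrow(3)\Rightarrow(4)$.

Assume (4). For each $c$, the functor $\cC_{c/}\to(\Cat^\op)_{\Theta(c)/}$ preserves finite and filtered colimits, hence all small colimits. So $\Theta$ preserves the colimits of shape $V^\triangleleft$ in $\cC$. It also preserves cartesian colimits, such as $(V,e)=\colim_{v\in V}(*,e(v))$. It therefore sends \eqref{eqn:wide} to a pushout when $U=*$. A general wide pushout square is, vertex by vertex, the cartesian colimit of its base changes to the points of $U$. So $\Theta$ is admissible, and (1) follows from Lemmas \ref{lem:colimits} and \ref{lem:presentable}.

If $\cC\in\cA$ is $\aleph_0$-accessible, its compact objects are compact generators of $\cE$, by Lemma~\ref{lem:presentable} and its proof. Filtered colimits in $\cE$ then commute with pullbacks, and this makes them van Kampen. Indeed, they are universal, and for an equifibered map $z\to x$ of filtered diagrams we have $z_i\simeq\colim_{j\geq i}(x_i\times_{x_j}z_j)\simeq x_i\times_{\colim x}\colim z$.

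Finally, suppose that $\cC$ has pullbacks. Remark~\ref{rmk:psi} gives $(1)\Rightarrow(5)$. The functor in Theorem~\ref{thm:main}(4) is the limit over $u\in U$ of the van Kampen comparison functors for the above diagrams $V_u^\triangleleft\to\cC$, so $(5)\Rightarrow(1)$.
\end{proof}

\begin{example}\label{ex:aleph}
The cardinal $\aleph_0$ in Corollary~\ref{cor:families} is optimal: there is a pointed $\aleph_1$-compactly generated $\infty$-category with van Kampen pushouts that is not an $\infty$-locus.

Let $\cT$ be the $\infty$-topos $\Fam(\Sp)$, and define $G\colon\Sp\to\cT$ by $Ga=(*,\prod_{\mathbb N}a)$. This functor preserves pushouts, $\aleph_1$-filtered colimits, and the final object. Let $\cC$ be the $\infty$-category of triples $(a,t,Ga\to t)$ with $a\in\Sp$ and $t\in\cT$. It has the zero object $(0,G0)$, and it has small colimits, given by
\[
\colim_k(a_k,t_k)=\bigl(a,\;Ga\amalg_{\colim_kGa_k}\colim_kt_k\bigr),\qquad a=\colim_ka_k.
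\]
The forgetful functor $\cC\to\Sp\times\cT$ is conservative, preserves pushouts and $\aleph_1$-filtered colimits, and has the left adjoint $L(a,t)=(a,Ga\amalg t)$. So $\cC$ is $\aleph_1$-compactly generated, and it inherits the cube condition for pushouts from $\Sp\times\cT$.

Let $a_n$ be the sum of $n$ copies of the sphere spectrum, and let $a=\colim_na_n$. Pulling back the colimit $L(a,\emptyset)=\colim_nL(a_n,\emptyset)$ along the fold map $L(a,Ga)\to L(a,\emptyset)$ gives the cocone $L(a_n,Ga_n)\to L(a,Ga)$. This is not a colimit, because $\colim_n\prod_{\mathbb N}a_n\to\prod_{\mathbb N}a$ is not surjective on $\pi_0$. So condition (5) fails.
\end{example}

\begin{example}\label{ex:nonempty}
When $\cC\in\cA$ lacks pullbacks, two simpler substitutes for condition (3) suggest themselves. One could impose the cube condition on weakly contractible colimits, using only the pullbacks that exist in $\cC$, or one could require all the presentable $\infty$-categories $\cC_{c/}$ to be $\infty$-loci. Even together, these do not suffice.

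Let $\cC\subset\cS$ consist of the nonempty spaces. The inclusion preserves and reflects pullback squares and weakly contractible colimits, and $\cC_{c/}=\cS_{c/}$, so both conditions hold. Now pull back the pushout $\{0,1,2\}=\{0,1\}\amalg_{\{1\}}\{1,2\}$ along $\{0,2\}\to\{0,1,2\}$ in $\Fam(\cC)$. The pullback of $\{1\}$ is the empty family. The resulting span thus has a pushout indexed by two points, while $\{0,2\}$ is indexed by one. So colimits in $\Fam(\cC)$ are not universal.
\end{example}

If $\int_\cX\cC$ is an $\infty$-topos and the $\cC(U)$ have pullbacks, then each $\cC(U)$ satisfies the conditions of Corollary~\ref{cor:families} by itself, by Remark~\ref{rmk:psi}. Our last result shows that, over $\cS$, this happens only in the presence of pullbacks. It explains why the descent condition in Theorem~\ref{thm:main}(2) is imposed on the sheaf as a whole, unlike the one in (H1).

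\begin{proposition}
Let $\cC$ be an $\infty$-category such that $\Fam(\Fun(U,\cC))$ is an $\infty$-topos for every space $U$. Then $\cC$ has pullbacks.
\end{proposition}

\begin{proof}
Let $\cD\in\cA$, let $a\to c\leftarrow b$ be a cospan in $\cD$, and let $(W,x)$ be its pullback in $\Fam(\cD)$. Call $W$ the \emph{index} of the cospan. The $\infty$-category of cones $\cD_{/a}\times_{\cD_{/c}}\cD_{/b}$ maps to $W$ with fibers $\cD_{/x(w)}$. These have final objects, so the map has a right adjoint. Hence $W$ is the weak homotopy type of the $\infty$-category of cones, and indices in $\cD\times\cD$ are products of indices in $\cD$. Applying $\Fun(U,-)$ to the adjunction shows that the constant cospan in $\Fun(U,\cD)$ has index $\Map(U,W)$.

Suppose that $\Fam(\cD\times\cD)$ is an $\infty$-topos. Pull back the pushout $(c,c)=(c,a)\amalg_{(a,a)}(a,c)$ along $(b,b)\to(c,c)$ and apply $p$. We find that the join $W\amalg_{W\times W}W$ is contractible. Its first homology group is $\tilde H_0(W)\otimes\tilde H_0(W)$, so $W$ is nonempty and connected.

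Now let $W$ be the index of a cospan in $\cC$. Taking $\cD=\Fun(U,\cC)$, so that $\cD\times\cD\simeq\Fun(U\amalg U,\cC)$, we see that $\Map(U,W)$ is nonempty and connected for every $U$. The cases $U=*$ and $U=W$ show that $W$ is contractible, so the pullback lies in $\cC$.
\end{proof}

\end{document}
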